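\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{step}{Step}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\rbdd}{r_{\mathrm{bdd}}}

\title{A Short Proof of the Social Learning Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long-lived agents in a network learn about a fixed state from private signals and from each other's actions. \citet{Brandl} showed that, whatever strategies they use and however their signals are correlated, the slowest agent's learning rate is at most a Kullback--Leibler divergence between the signal distributions of a single agent. We give a one-page proof of this theorem with the same constant and in full generality. It compares the true signal distribution with hybrid distributions that tilt one agent's signals at a time, and it uses only a union bound, a change of measure, and the strong law of large numbers. It requires no large deviations theory, no conditioning on histories, and no exponential moments.
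\end{abstract}

\section{Introduction}

Why can a large group not learn much faster than one of its members? Suppose that in every period each agent receives a private signal about an unknown state, sees what her neighbors have done, and takes an action. The group's information grows with its size. Nevertheless, \citet[Theorem~1]{Brandl} shows that some agent's mistake probability decays at an exponential rate no higher than a constant $\rbdd$ determined by the marginal signal distributions. His theorem covers all networks, all strategies, and signals that are correlated across agents.

The intuition is that agents who almost never break a correct consensus will sometimes never break a wrong one. Turning this into a proof is delicate when signals are correlated. The original argument takes five steps and three auxiliary lemmas, and much of it is devoted to what one agent's signals reveal about when the others will leave the consensus.

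We give a proof in which correlation needs no separate treatment. Fix two states $f$ and $g$. For each agent $i$, we introduce a hybrid world in which $i$'s signals are drawn as in state $f$, and the other signals are then drawn from their conditional distribution in state $g$. Two observations finish the argument. First, while a consensus lasts, agent $i$ cannot tell her hybrid world from state $f$. So the probability that the consensus breaks in state $f$ is at most the sum of the probabilities that it breaks in the hybrid worlds. Second, the likelihood ratio between $i$'s hybrid world and state $g$ is just $i$'s private likelihood ratio. So if everyone learns faster than $\rbdd$, a late consensus on the action that is correct in state $g$ is unlikely to break in any hybrid world. It therefore survives forever with positive probability in state $f$, where it is wrong.

Section~\ref{sec:related} describes earlier work and what we take from it. Sections~\ref{sec:model} and~\ref{sec:result} give the model and the theorem, Section~\ref{sec:outline} explains the argument, and Section~\ref{sec:discussion} comments on the assumptions. The complete proof is in the Appendix and can be read directly after Section~\ref{sec:result}.

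\section{Related Work}\label{sec:related}

\subsection{Arbitrary Strategies}

The theorem is due to \citet{Brandl}, and his is the only earlier proof we know in this generality. We keep his plan: derive a permanent wrong consensus, consider the signals for which an agent would defect from it, and change measure at the cost of one agent's likelihood ratio.

The execution is different. Brandl selects a finite action history and a suitable set of signal trajectories that induce it. He confines the log-likelihood ratios to wedges using Cram\'er's theorem. He then partitions each agent's trajectories by the first period in which some defection has appreciable conditional probability. We replace the selection by drawing the first $m$ periods from state $g$, the wedges by the law of large numbers, and the partition by the hybrid distributions. Brandl also sketches a shorter argument for a weaker statement, with conditionally independent and bounded signals and a larger constant. None of these restrictions is needed here.

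\subsection{Equilibrium Learning in Networks}

Bounds that do not depend on the number of agents were first obtained by \citet{HMST} for myopic agents in complete networks, through the analysis of a long-lasting wrong consensus. \citet{HST} obtain such a bound for forward-looking agents in strongly connected networks. More recently, \citet{Liu} determines the exact equilibrium rate in complete networks with symmetric binary signals, and \citet{Rospuskova} shows that myopic agents with symmetric signals learn faster than in autarky. Her proof of this lower bound also uses auxiliary distributions in which one agent's signals are drawn differently from the others'. All four papers rely on optimizing behavior and on conditional independence across agents.

\subsection{Hybrid Arguments and Changes of Measure}

Changing one player's input at a time is a familiar device in communication complexity. Building on the cut-and-paste lemma of \citet{BJKS}, \citet{Jayram} and \citet{BGMNW} bound the distance between two transcript distributions in terms of distances to single-player hybrids when inputs are independent. Our inequality~\eqref{eq:hybrid} is an elementary analogue for the event that a consensus breaks, and it allows correlated inputs. The hybrid we use is the standard information projection onto the distributions with a prescribed marginal \citep{Csiszar}. Our change of measure is the usual one from the converse part of the Chernoff--Stein lemma \citep[Section~11.8]{CT}. We do not invoke any of these results in the proof.

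\section{The Model}\label{sec:model}

The model is that of \citet{Brandl}. There are agents $N=\{1,\dots,n\}$ and periods $T=\{1,2,\dots\}$. The state $\omega$ is drawn from a full-support prior $\pi_0$ on a finite set $\Omega$ with at least two elements. Probabilities and expectations given $\omega=f$ are written $\P_f$ and $\E_f$.

\subsection{Agents' Payoffs}

Actions lie in a measurable space $A$, which may be uncountable. Each state $f$ has a single correct action $a_f$, with $\{a_f\}$ measurable, and $a_f\neq a_g$ whenever $f\neq g$. Payoffs play no further role.

\subsection{Agents' Information}

In period $t$, agent $i$ receives a private signal $s_t^i$ in a measurable space $S$. Under $\P_f$, the profiles $s_t=(s_t^i)_{i\in N}$ are independent across periods and have distribution $\mu_f$ on $S^N$. The $i$-th marginal of $\mu_f$ is $\mu_f^i$. Signals within a period may be correlated in any way. The distributions $(\mu_f)_{f\in\Omega}$ are mutually absolutely continuous, and hence so are their $i$-th marginals. We fix real-valued versions of
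\[
  \ell^i_{f,g}=\log\frac{d\mu_f^i}{d\mu_g^i}.
\]
We write $\E_f(\ell^i_{f,g})=\int \ell^i_{f,g}\,d\mu_f^i\in[0,\infty]$ for the Kullback--Leibler divergence of $\mu_f^i$ from $\mu_g^i$.\footnote{The integral is well defined: the negative part of $\ell^i_{f,g}$ has $\mu^i_f$-integral at most $\sup_{x\ge0}xe^{-x}<\infty$. It is nonnegative by Jensen's inequality.}

Agent $i$ also observes the past actions of the agents in her neighborhood $N^i\subset N$.

\subsection{Agents' Strategies}

A strategy of agent $i$ is a sequence of measurable maps $\sigma_t^i\colon S^t\times A^{N^i\times(t-1)}\to A$. Given one strategy for each agent, actions are defined recursively by
\[
  a_t^i=\sigma_t^i\bigl(s^i_{\le t};(a^j_{<t})_{j\in N^i}\bigr).
\]
Thus the action profile $a_t=(a_t^i)_{i\in N}$ is a fixed measurable function of $s_{\le t}=(s_1,\dots,s_t)$. We regard $\P_f$ as a distribution on signal sequences, and events about actions have a probability under any other such distribution as well. Randomized strategies are covered by adding a state-independent component to the signals, which leaves the likelihood ratios unchanged.

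The learning rate of agent $i$ is
\[
  r^i=\liminf_{t\to\infty}-\frac1t\log\P(a_t^i\neq a_\omega).
\]

\section{Coordinated Learning}\label{sec:result}

No choice of strategies, even by a planner, lets all agents learn faster than the following bound.

\begin{theorem}[Learning is bounded; \citealp{Brandl}]\label{thm:main}
Whatever the number of agents, the network, and the strategy profile,
\[
  \min_{i\in N} r^i\;\le\;\rbdd=\min_{f\neq g}\,\max_{i\in N}\,\E_f(\ell^i_{f,g}).
\]
\end{theorem}

For example, with two states and binary signals that match the state with probability $p\in(\frac12,1)$, the bound is $(2p-1)\log\frac p{1-p}$ for every $n$ and every correlation structure. The constant cannot be lowered in general, since large strongly connected networks with conditionally i.i.d.\ signals can approach it \citep[Theorem~2]{Brandl}.

\section{Proof Outline}\label{sec:outline}

Suppose that all rates exceed $\rbdd$, and let $f,g$ attain the minimum that defines it. We want to show that, in state $f$, there is a positive probability that everyone plays $a_g$ in all periods after some date $m$.

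Whether agent $i$ \emph{would} leave this consensus, if she kept seeing it, depends only on the first $m$ periods and on her own later signals. One would like to bound the probability that she would leave in period $t$ by her mistake probability in period $t$. With correlated signals this fails, because on those same signals someone else may nearly always have left earlier.

We avoid the problem by not asking who leaves or when. If $i$ would leave, then somebody does leave. It is therefore enough to bound the probability of \emph{any} departure, and we may do so under any signal distribution that looks like state $f$ to agent $i$ after date $m$. We choose
\[
  \nu^i(ds)=e^{\ell^i_{f,g}(s^i)}\,\mu_g(ds),\qquad s\in S^N.
\]
If signals are conditionally independent across agents, $\nu^i$ gives agent $i$ a signal from state $f$ and everybody else a signal from state $g$. If all agents always receive the same signal, $\nu^i$ is $\mu_f$. In every case its density with respect to $\mu_g$ involves only agent $i$'s signal. Passing from state $g$ to the hybrid thus inflates the mistake probabilities of all agents in period $t$ by at most about $e^{\rbdd t}$ on typical signals, and they decay fast enough to absorb this factor.

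Finally, we draw the first $m$ periods from state $g$ in all these worlds. This gives them a common past. It costs nothing, because changing finitely many periods does not affect which events have positive probability.

\section{Discussion}\label{sec:discussion}

We close with three remarks on the assumptions.

\begin{remark}[Moments]
\citet{Brandl} assumes that the log-likelihood ratios have finite exponential moments of all orders and that $S$ is a standard Borel space. Our proof uses neither assumption.
\end{remark}

\begin{remark}[Uncountable action sets]
The original proof begins by choosing a finite action history that has positive probability. When $A$ is uncountable, such a history need not exist: first-period actions may, for instance, reveal Gaussian signals. Since we never condition on a history, this case needs no additional argument.
\end{remark}

\begin{remark}[One state suffices]
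Fast learning is used only in state $g$, through~\eqref{eq:summable}. The proof therefore shows the following for any two states $f\neq g$. If every agent's mistake probability in state $g$ decays at a rate above $\max_i\E_f(\ell^i_{f,g})$, then in state $f$, with positive probability, all agents eventually play $a_g$ forever.
\end{remark}

\appendix
\section*{APPENDIX}

\section{Proof of Theorem~\ref{thm:main}}

Suppose to the contrary that there is a number $r$ with $\rbdd<r<\min_i r^i$. Then $r>0$. Fix states $f\neq g$ that attain the minimum in the definition of $\rbdd$, and write $\ell^i=\ell^i_{f,g}$. Then $\E_f(\ell^i)<r$ for every $i$.

Let $M_t$ be the event that $a_t^j\neq a_g$ for some agent $j$, and let $B_m=\bigcup_{t>m}M_t$. Since $\pi_0(g)\P_g(M_t)\le\sum_j\P(a_t^j\neq a_\omega)$ and all learning rates exceed $r$,
\begin{equation}\label{eq:summable}
  \sum_{t\in T}e^{rt}\,\P_g(M_t)<\infty.
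\end{equation}

For each $i$, define the measure $\nu^i(ds)=e^{\ell^i(s^i)}\mu_g(ds)$ on $S^N$. Its $i$-th marginal is $\mu_f^i$, so it is a probability measure. For $m\in T$, define the following distributions on signal sequences:
\[
  \Q_m=\mu_g^{\otimes m}\otimes\mu_f\otimes\mu_f\otimes\cdots,
  \qquad
  \Q_m^i=\mu_g^{\otimes m}\otimes\nu^i\otimes\nu^i\otimes\cdots.
\]

\begin{step}[Passing to the hybrids]
Fix $m$. Let $h$ be the action history with $h_t=a_t$ for $t\le m$ and $h_t=(a_g,\dots,a_g)$ for $t>m$. Define
\[
  D^i=\bigl\{\sigma_t^i\bigl(s^i_{\le t};(h^j_{<t})_{j\in N^i}\bigr)\neq a_g\text{ for some }t>m\bigr\}.
\]
Then $B_m=\bigcup_iD^i$. Indeed, if $B_m$ fails, actual play equals $h$, so no $D^i$ occurs. If $B_m$ occurs, consider the first period in which play differs from $h$. All agents have observed $h$ until then, so $D^i$ occurs for any agent $i$ who deviates in that period.

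The event $D^i$ depends only on $s_{\le m}$ and $(s_t^i)_{t>m}$. These have the same joint distribution under $\Q_m$ and $\Q_m^i$, because $\mu_f$ and $\nu^i$ have the same $i$-th marginal. Hence
\begin{equation}\label{eq:hybrid}
  \Q_m(B_m)\le\sum_{i\in N}\Q_m(D^i)=\sum_{i\in N}\Q_m^i(D^i)\le\sum_{i\in N}\Q_m^i(B_m).
\end{equation}
\end{step}

\begin{step}[Bounding each hybrid]
Fix $i$. For $t>m$, let $L_t=\sum_{k=m+1}^t\ell^i(s_k^i)$. On events determined by $s_{\le t}$, the distribution $\Q_m^i$ has density $e^{L_t}$ with respect to $\P_g$. So $\Q_m^i(M_t\cap\{L_t\le rt\})\le e^{rt}\P_g(M_t)$, and therefore
\[
  \Q_m^i(B_m)\le\Q_m^i(L_t>rt\text{ for some }t>m)+\sum_{t>m}e^{rt}\,\P_g(M_t).
\]
Under $\Q_m^i$, agent $i$'s signals after period $m$ are i.i.d.\ with distribution $\mu_f^i$. The first term on the right thus equals $\P_f(X>rm)$, where
\[
  X=\sup_{t\in T}\sum_{k=1}^t\bigl(\ell^i(s_k^i)-r\bigr).
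\]
Under $\P_f$ the summands are i.i.d.\ with negative mean, so $X$ is almost surely finite by the strong law of large numbers. Hence the first term tends to $0$ as $m\to\infty$. So does the second, by~\eqref{eq:summable}.
\end{step}

\begin{step}[A permanent wrong consensus]
By Steps 1 and 2, there is $m$ with $\Q_m(B_m^c)>0$. The distribution $\Q_m$ has density $\prod_{t\le m}\frac{d\mu_g}{d\mu_f}(s_t)$ with respect to $\P_f$, so $\P_f(B_m^c)>0$ as well. On $B_m^c$, all agents play $a_g\neq a_f$ after period $m$. Thus, for all $i$ and all $t>m$,
\[
  \P(a_t^i\neq a_\omega)\ge\pi_0(f)\,\P_f(B_m^c)>0.
\]
This lower bound does not depend on $t$, so $r^i=0$, which contradicts $r^i>r>0$.\qed
\end{step}

\begin{thebibliography}{99}

\bibitem[Bar-Yossef et~al.(2004)]{BJKS}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication complexity.
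\emph{Journal of Computer and System Sciences}, 68(4):702--732, 2004.

\bibitem[Brandl(2025)]{Brandl}
F.~Brandl.
The social learning barrier.
arXiv:2504.12136, 2025.

\bibitem[Braverman et~al.(2016)]{BGMNW}
M.~Braverman, A.~Garg, T.~Ma, H.~L. Nguyen, and D.~P. Woodruff.
Communication lower bounds for statistical estimation problems via a distributed data processing inequality.
In \emph{Proceedings of STOC}, 2016. arXiv:1506.07216.

\bibitem[Cover and Thomas(2006)]{CT}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem[Csisz\'ar(1975)]{Csiszar}
I.~Csisz\'ar.
$I$-divergence geometry of probability distributions and minimization problems.
\emph{Annals of Probability}, 3(1):146--158, 1975.

\bibitem[Harel et~al.(2021)]{HMST}
M.~Harel, E.~Mossel, P.~Strack, and O.~Tamuz.
Rational groupthink.
\emph{Quarterly Journal of Economics}, 136(1):621--668, 2021.

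\bibitem[Huang et~al.(2024)]{HST}
W.~Huang, P.~Strack, and O.~Tamuz.
Learning in repeated interactions on networks.
\emph{Econometrica}, 92(1):1--27, 2024.

\bibitem[Jayram(2009)]{Jayram}
T.~S. Jayram.
Hellinger strikes back: A note on the multi-party information complexity of AND.
In \emph{Proceedings of APPROX--RANDOM}, 2009.

\bibitem[Liu(2026)]{Liu}
S.~L. Liu.
Faster than autarky.
arXiv:2612.00118, 2026.

\bibitem[Rospuskova(2026)]{Rospuskova}
O.~Rospuskova.
Learning faster by watching others.
arXiv:2612.04712, 2026.

\end{thebibliography}

\end{document}
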